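\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Aa}{\mathbb A}
\newcommand{\puis}{\mathscr P}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Oc}[1]{(\mathcal O_{#1})}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\hh}{\mathbf h}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\hgt}{ht}

\title{Sharp purity theorems for Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A06, 11B85, 11G50}

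\begin{document}

\begin{abstract}
The coefficients of a Mahler series fall into one of five growth classes. Faverjon and Roques proved that the three largest classes pass from a generalized Mahler series to all the solutions of its minimal equation, and that the two smallest do not. We study the obstruction. In the fourth class, purity is equivalent to an explicit condition on the exponents of the equation; for a Puiseux series, it says that they are roots of unity. In the fifth class, purity holds for regular singular equations, and the converse is true for irreducible equations under a density assumption. Two examples show that no criterion which is local at $0$ covers all cases. We also prove that in the first two classes purity holds at every place with no loss in the growth constant, and we give a sharp bound for the loss in the third.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
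\tableofcontents

\section{Introduction and statement of the main results}

The purpose of this paper is to determine what remains of the purity theorem of C.~Faverjon and J.~Roques \cite{FR} in the two growth classes where it fails, and to make it sharp in the three classes where it holds. That theorem is modelled on results of D.~and G.~Chudnovsky \cite{CC} and of Y.~Andr\'e \cite{An}, by which the arithmetic growth of a $G$-function or of an $E$-function is shared by all the solutions of its minimal differential equation. We begin with its statement.

\subsection{The purity theorem}

Fix an integer $p\ge2$. Let $\KK\subset\puis\subset\mathscr H$ be the fields of ramified rational functions, of Puiseux series and of Hahn series in $z$ over $\Qb$, and let $\phi$ be the automorphism $z\mapsto z^p$. A Mahler equation of order $d$ is an equation
$$
Ly=a_0y+a_1\phi(y)+\cdots+a_d\phi^d(y)=0,\qquad a_i\in\KK,\quad a_0a_d\ne0 .
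$$
Its solutions are taken in the ring $\R=\mathscr H[(e_c)_{c\in\Qb^\times},\ell]$, where $e_1=1$, $e_ce_{c'}=e_{cc'}$, $\phi(e_c)=ce_c$ and $\phi(\ell)=\ell+1$. The elements of $\R$ fixed by $\phi$ are those of $\Qb$. For $t\ge0$ and $\omega=((\alpha_i),(\lambda_i),(b_i))\in\Z_{\ge0}^t\times(\Qb^\times)^t\times\mathbb Q_{>0}^t$, put
$$
\xi_\omega=\sum_{k_1,\dots,k_t\ge1}\ \prod_{i=1}^t k_i^{\alpha_i}\lambda_i^{k_1+\cdots+k_i}z^{-b_i/p^{k_1+\cdots+k_i}}\in\mathscr H ,
$$
so that $\xi_\omega=1$ if $t=0$. A \emph{standard monomial} is a product $\xi_\omega e_c\ell^j$ in which each $b_i$ has a denominator prime to $p$ and a numerator not divisible by $p$.

A \emph{generalized Mahler series} is a finite sum $f=\sum h_\eta\eta$, where the $\eta$ are standard monomials and the $h_\eta\in\puis$ are solutions of Mahler equations. The $h_\eta$ are unique, and we call them the \emph{components} of $f$. The solutions of an equation of order $d$ are generalized Mahler series and form a $\Qb$-vector space of dimension $d$ \cite[Theorem~5, Proposition~25]{FR}. Every generalized Mahler series $f\ne0$ satisfies a Mahler equation. We write $L_f$ for one of minimal order.

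The height gap theorem of B.~Adamczewski, J.~Bell and D.~Smertnig \cite{ABS} singles out five growth rates:
$$
\psi_1(N)=N,\quad \psi_2(N)=\log^2N,\quad \psi_3(N)=\log N,\quad \psi_4(N)=\log\log N,\quad \psi_5(N)=1 .
$$
We say that $f$ \emph{satisfies $\Oc r$} if each of its components $\sum h_\gamma z^\gamma$ has $\hgt(h_\gamma)=O(\psi_r(\gamma))$ as $\gamma\to\infty$, where $\hgt$ is the logarithmic Weil height. This is the condition $(\puis-\mathcal O_r)$ of \cite{FR}, by Proposition~26 there. An equation satisfies $\Oc r$ if all its solutions do.

\begin{theo}[Faverjon and Roques {\cite[Theorem~9]{FR}}]\label{thm:FR}
If $f$ satisfies $\Oc r$ with $r\in\{1,2,3\}$, then so does $L_f$.
\end{theo}

The Rudin--Shapiro series shows that this is false for $r=4$ and $r=5$ \cite[Section~9]{FR}. The companion paper \cite{FRb} reformulates Theorem~\ref{thm:FR} in terms of the coefficients of Hahn series.

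\subsection{The two smallest classes}

An equation of order $d$ has $d$ \emph{exponents}. They are the nonzero roots of the characteristic polynomials attached to the edges of its Newton polygon \cite{Ro,FP}, and so they are read off from the lowest terms of the $a_i$. The equation is \emph{regular singular} if all its solutions lie in $\puis[(e_c),\ell]$; this agrees with the usual definition by \cite[Proposition~7]{FP}. Irreducibility refers to factorization of operators over $\KK$.

Our first result settles the case $r=4$.

\begin{theo}\label{thm:4}
Let $f\neq0$ be a generalized Mahler series satisfying $\Oc4$. Then $L_f$ satisfies $\Oc4$ if and only if, for each irreducible factor of $L_f$, the quotient of any two of its exponents is a root of unity.

If $f$ is a Puiseux series, then $L_f$ satisfies $\Oc4$ if and only if all its exponents are roots of unity.
\end{theo}

For $r=5$ the exponents do not suffice. Let $\Aa$ be the ring of finite sums $\sum_{\gamma\in\mathbb Q}u_\gamma z^\gamma$ with $u_\gamma\in\Qb$. We call $f\in\puis$ \emph{thick} if, for every nonzero $P\in\Aa$, the number of $\gamma\le N$ in the support of $Pf$ is not $o(N)$. For instance, an irrational power series is thick if every block of its coefficients recurs with bounded gaps, as happens for primitive substitutions.

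\begin{theo}\label{thm:5}
Let $r\in\{4,5\}$ and let $f\ne0$ be a generalized Mahler series satisfying $\Oc r$.
\begin{enumerate}
\item[(a)] If $f\in\puis$, every solution of $L_f$ in $\puis[(e_c),\ell]$ satisfies $\Oc r$.
\item[(b)] If $L_f$ is regular singular, it satisfies $\Oc r$.
\item[(c)] Suppose that $r=5$, that $f\in\puis$ is thick and that $L_f$ is irreducible. Then a solution of $L_f$ satisfies $\Oc5$ if and only if it lies in $\puis[(e_c),\ell]$. In particular, $L_f$ satisfies $\Oc5$ if and only if it is regular singular.
\end{enumerate}
\end{theo}

Neither thickness nor irreducibility can be removed from (c), and we give no criterion for $\Oc5$ that is valid for every $f$. The next result shows that such a criterion, unlike the one in Theorem~\ref{thm:4}, cannot depend only on the structure of the equation at $0$.

\begin{prop}\label{prop:ex}
For $p=3$, there are two power series satisfying $\Oc5$ whose minimal equations are irreducible of order $2$, have exponents $1$ and $-1$, and are equivalent over $\puis$, such that one of these equations satisfies $\Oc5$ and the other does not.
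\end{prop}

\subsection{Purity place by place}

Let $v$ be a place of $\Qb$, with $|\cdot|_v$ extending the usual or a prime-adic absolute value of $\mathbb Q$. For a generalized Mahler series $y$, let $\|y\|_{v,N}$ be the maximum of $1$ and of the numbers $|h_\gamma|_v$, where $h$ is a component of $y$ and $\gamma\le N$. Put
$$
s_{r,v}(y)=\limsup_{N\to\infty}\frac{\log\|y\|_{v,N}}{\psi_r(N)},\qquad s_{r,v}(L)=\max_{Ly=0}s_{r,v}(y).
$$
Theorem~\ref{thm:FR} only asserts that certain of these constants are finite. We compute them.

\begin{theo}\label{thm:loc}
Let $f\ne0$ be a generalized Mahler series and let $v$ be a place.
\begin{enumerate}
\item[(a)] We have $s_{1,v}(L_f)=s_{1,v}(f)$.
\item[(b)] If $f$ satisfies $\Oc2$, then $s_{2,v}(L_f)=s_{2,v}(f)$.
\item[(c)] Suppose that $f\in\puis$ satisfies $\Oc3$. Let $c_1,\dots,c_d$ be the exponents of $L_f$ and put $\kappa_v=\max_j\log|c_j|_v/\log p$. For every solution $y$ of $L_f$ there is $C>0$ such that
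\begin{equation}\label{eq:main}
\|y\|_{v,N}\le C\,N^{\kappa_v}(\log N)^{d-1}\,\|f\|_{v,CN}\qquad(N\ge2).
\end{equation}
If moreover $L_f$ is irreducible or $f$ satisfies $\Oc4$, then
\begin{equation}\label{eq:exact}
s_{3,v}(L_f)=s_{3,v}(f)+\kappa_v .
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
(i) In (c), one exponent equals $1$ because $f\in\puis$, so $\kappa_v\ge0$. If $f$ satisfies $\Oc4$, the sum of the $s_{3,v}(L_f)$ over the places of a large enough number field, with the usual weights, is therefore $\hgt(1:c_1:\cdots:c_d)/\log p$. Thus the defect of purity is the height of the exponents. The Rudin--Shapiro equation has exponents $1$ and $-\frac12$, and its defect comes from the $2$-adic place alone.

(ii) Some assumption is needed for \eqref{eq:exact}. The minimal equation of $f=\sum_{k\ge0}2^kz^{p^k}$ has the basis of solutions $f,e_{1/2}$. At a $2$-adic place, $s_{3,v}(L_f)=0$ although $\kappa_v>0$.

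(iii) For power series solutions and archimedean $v$, part (a) follows from \cite[Lemme~2.2, Proposition~2.3]{AF24}, which rests on \cite[Proposition~6.4]{ABS}. Our proof of (a) uses the same transcendence theorem as those works.
\end{rem}

\subsection{Organization of the paper}

The proof of Theorem~\ref{thm:FR} in \cite{FR} goes through Mahler denominators, which do not distinguish between $\Oc3$, $\Oc4$ and $\Oc5$. We use instead the Cartier operators, familiar from the work of Christol and Becker \cite{Be}, to express the coefficients of every solution in terms of those of $f$. Section~\ref{sec:mod} collects the results of \cite{FR} that we need and reduces the problem to Puiseux series. Section~\ref{sec:cartier} introduces the Cartier operators of a Mahler module. The upper bounds are proved in Section~\ref{sec:upper}. Formula \eqref{eq:exact} and Theorem~\ref{thm:4} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:5}(c) in Section~\ref{sec:thick}. Section~\ref{sec:ex} contains the examples.

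\section{Equations, modules and transfer maps}\label{sec:mod}

\subsection{Reminders}

Let $\E$ be the $\Aa$-span of the standard monomials and let $\E_0=\Qb[(e_c),\ell]$. We call a square matrix $\Theta$ \emph{elementary} if it is upper triangular, with diagonal entries in $\Qb^\times$ and all entries in $\Qb[z^{-1/\nu}]$ for some $\nu$. We write $\Theta_k=\phi^{k-1}(\Theta)\cdots\phi(\Theta)\Theta$. The following facts are proved in \cite{FR}.

\begin{enumerate}
\item[(F1)] The standard monomials are linearly independent over $\puis$, and $\E$ is a subring of $\R$ containing every $\xi_\omega$ (Proposition~13 and Section~5.1).
\item[(F2)] Any finite set of standard monomials is contained in a column $\eta$ of distinct standard monomials such that $\phi(\eta)=\Theta\eta$ with $\Theta$ elementary (Lemma~12 and its proof). If the set lies in $\E_0$, one can take $\eta$ with entries in $\E_0$ and $\Theta$ constant.
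\item[(F3)] If $\Theta$ is elementary of size $n$, there is $U\in\GL_n(\E)$ with $\phi(U)=\Theta U$. If $\Theta$ is constant, one can take $U\in\GL_n(\E_0)$ (Section~4.1.3 and Lemma~23).
\item[(F4)] For $A\in\GL_d(\KK)$, there are $F\in\GL_d(\puis)$ and an elementary $\Theta$ with $AF=\phi(F)\Theta$. If $A$ is the companion matrix of $L$, the diagonal entries of $\Theta$ are the exponents of $L$ (Theorem~18, Remark~19 and Proposition~20).
\end{enumerate}

The coefficients of a Mahler Puiseux series satisfy a recurrence, and hence are $S$-integers of some number field for a finite set of places $S$. It follows that
\begin{equation}\label{eq:places}
y\text{ satisfies }\Oc r\iff \log\|y\|_{v,N}=O(\psi_r(N))\text{ for every }v .
\end{equation}
Condition $\Oc1$ always holds \cite{ABS}, so these series have a positive radius of convergence at every place.

Let $\CC(L)$ be the $\Aa$-module generated by the components of the solutions of $L$. For $P\in\Aa$ and $h\in\puis$, we have $\|Ph\|_{v,N}\le C\|h\|_{v,N+C}$. So $s_{r,v}(L)$, and whether $L$ satisfies $\Oc r$, can be read on any system of generators of $\CC(L)$.

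\subsection{Modules}

Each proof below involves finitely many series, matrices and factorizations. We choose $x=z^{1/\nu}$ so that all of them are defined over $K=\Qb(x)$ or over $\Qb((x))$. Until Section~\ref{sec:ex}, coefficients are indexed by the exponent of $x$. This replaces $N$ by $\nu N$ and affects none of the statements.

A \emph{module} is a finite-dimensional $K$-vector space $M$ with a semilinear map $\phi$ such that $K\phi(M)=M$. Examples are $\one_c=Ke_c$ and $M_y=\sum_iK\phi^i(y)$ for a generalized Mahler series $y$. The $\one_c$ are pairwise non-isomorphic, even over $\puis$. The composition factors of $M_y$ correspond to the irreducible factors of $L_y$. By (F4), the composition factors of $M\otimes\puis$ have the form $\one_c\otimes\puis$. We call these $c$ the \emph{exponents} of $M$. Those of $M_y$ are the exponents of $L_y$.

Let $\Sol(M)$ be the space of $K$-linear maps $M\to\R$ that commute with $\phi$. The map $\tau\mapsto\tau(y)$ identifies $\Sol(M_y)$ with the space of solutions of $L_y$. By (F3) and (F4), every module has a fundamental matrix $FU$ that is invertible over $\R$. Hence $\dim\Sol(M)=\dim M$, the functor $\Sol$ is exact, and it commutes with tensor products. The modules thus form a neutral Tannakian category over $\Qb$ \cite{DM}. By Chevalley's theorem \cite{Ch}, tensor products of semisimple modules are semisimple.

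\begin{lem}\label{lem:prod}
Let $y=\sum_i y_iu_i$, where $y,y_i,u_i$ are nonzero generalized Mahler series. Then $M_y$ is a subquotient of $X=\bigoplus_iM_{y_i}\otimes M_{u_i}$. Every solution of $L_y$ is a linear combination of products of a solution of $L_{y_i}$ by a solution of $L_{u_i}$.
\end{lem}

\begin{proof}
The image of the multiplication map $X\to\R$ contains $M_y$. By exactness, any $\tau\in\Sol(M_y)$ extends to this image, and so gives an element of $\Sol(X)=\bigoplus_i\Sol(M_{y_i})\otimes\Sol(M_{u_i})$. Evaluate it at $\sum y_i\otimes u_i$.
\end{proof}

\begin{prop}\label{prop:red}
Let $f\ne0$ be a generalized Mahler series, and let $h$ run over its nonzero components.
\begin{enumerate}
\item[(i)] We have $\CC(L_f)=\sum_h\CC(L_h)$.
\item[(ii)] Up to tensoring with modules $\one_c$, the modules $M_f$ and $\bigoplus_hM_h$ have the same set of composition factors.
\item[(iii)] If $L_f$ is regular singular, so are the $L_h$.
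\end{enumerate}
\end{prop}

\begin{proof}
Let $0\ne u\in\E$. By (F2), $M_u$ lies in a module $\bigoplus K\eta_j$. Hence its composition factors have the form $\one_c$. By (F3), the solutions of $L_u$ lie in $\E$, and in $\E_0$ if $u\in\E_0$.

Now write $f=\hh\eta$, with $\hh$ a row of components and $\eta,\Theta,U$ as in (F2) and (F3). If $L_f=\sum a_i\phi^i$, then (F1) gives $\sum a_i\phi^i(\hh)\Theta_i=0$. So the entries $y_j$ of $\mathbf y=\hh U$ are solutions of $L_f$, and the $M_{y_j}$ are quotients of $M_f$. Apply Lemma~\ref{lem:prod} to the two identities
$$
f=\hh\eta,\qquad \hh=\mathbf yU^{-1}.
$$
This gives (ii). It also shows that the solutions of $L_f$ lie in $\sum_h\CC(L_h)\E$ and that those of $L_h$ lie in $\CC(L_f)\E$, which gives (i) by (F1). If $L_f$ is regular singular, we may take $U$ invertible over $\E_0$, and then the solutions of $L_h$ lie in $\puis\E_0$.
\end{proof}

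\subsection{Transfer maps}\label{sec:transfer}

Let $f\in\Qb((x))$ be a nonzero Mahler series. Put $M=M_f$, and let $\ff=(f,\dots,\phi^{d-1}(f))^T$ be its natural basis, so that $\phi(\ff)=A\ff$. A \emph{transfer map} is a $K$-linear map $\sigma=(\sigma_1,\dots,\sigma_n):M\to\Qb((x))^n$ such that
\begin{equation}\label{eq:sigma}
\sigma(\phi m)=\phi(\sigma m)\,\Theta\qquad(m\in M)
\end{equation}
for an elementary matrix $\Theta$. Then $\sigma(\phi^km)=\phi^k(\sigma m)\Theta_k$. We write $c_1,\dots,c_n$ for the diagonal entries of $\Theta$, and $\bg=(g_1,\dots,g_n)=\sigma(f)$. We use two kinds of transfer maps.

\begin{enumerate}
\item[(T1)] With $F$ and $\Theta$ as in (F4), let $\sigma$ send the entries of $\ff$ to the rows of $F$. Then $n=d$ and the $c_j$ are the exponents of $L_f$. The entries of $\mathbf y=\bg U$ form a basis of solutions. As $\bg=\mathbf yU^{-1}$, (F1) shows that the $g_j$ generate $\CC(L_f)$.
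\item[(T2)] Let $y=\tau(f)$ be a solution, with $\tau\in\Sol(M)$. Take $\eta$ as in (F2), containing the monomials of $y$, and define $\sigma$ by $\tau(m)=\sigma(m)\eta$. The $g_j$ are then the components of $y$.
\end{enumerate}

Put $G_j=\sigma_1(M)+\cdots+\sigma_j(M)$, with $G_0=0$, and $G=G_n$. By \eqref{eq:sigma} and induction on $j$, the $G_j$ are modules. In particular the entries of $\sigma(m)$ are Mahler series. Again by \eqref{eq:sigma}, we have surjective morphisms
\begin{equation}\label{eq:gr}
M\otimes\one_{1/c_j}\longrightarrow G_j/G_{j-1},\qquad m\otimes e_{1/c_j}\longmapsto\sigma_j(m).
\end{equation}
Finally, let $E$ be the module with a basis $\epsilon=(\epsilon_1,\dots,\epsilon_n)^T$ such that $\phi(\epsilon)=\Theta\epsilon$. Its composition factors are the $\one_{c_j}$, and \eqref{eq:sigma} says that
\begin{equation}\label{eq:iota}
\iota:M\longrightarrow G\otimes E,\qquad m\longmapsto\sum_j\sigma_j(m)\otimes\epsilon_j
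\end{equation}
is a morphism.

\section{Cartier operators}\label{sec:cartier}

Every module $M$ is the direct sum of the $x^a\phi^k(M)$ for $0\le a<p^k$, and $\phi$ is injective on $M$. We define $\Qb$-linear operators $\Lambda_{k,a}$ on $M$ by
\begin{equation}\label{eq:cartier}
m=\sum_{0\le a<p^k}x^a\phi^k(\Lambda_{k,a}m),
\end{equation}
and extend them to all $a\in\Z$ by $\Lambda_{k,a+p^k}=x^{-1}\Lambda_{k,a}$. They commute with morphisms. For a Laurent series $h$, they are given by $\Lambda_{k,a}h=\sum_ih_{a+p^ki}x^i$. For $q\in K$, we have
\begin{gather*}
\Lambda_{l,b}\Lambda_{k,a}=\Lambda_{k+l,a+p^kb},\qquad \Lambda_{k,a}(x^jm)=\Lambda_{k,a-j}m,\\
\Lambda_{k,a}(q\,\phi^km)=\Lambda_{k,a}(q)\,m,\qquad \Lambda_{k,a}(m\otimes e_c)=c^{-k}\Lambda_{k,a}(m)\otimes e_c .
\end{gather*}
Also, for $k\geq1$, $\Lambda_{k,a}(\phi m)$ is $\Lambda_{k-1,a/p}m$ if $p\mid a$, and is $0$ otherwise.

The \emph{kernel} of $m$ is the set of the $\Lambda_{k,a}m$ with $k\ge0$ and $0\le a<p^k$. We say that $m$ is \emph{automatic} if its kernel is finite, and \emph{regular} if its kernel spans a finite-dimensional $\Qb$-space. For regular $m$, put
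$$
\rho_v(m)=\limsup_{k\to\infty}\ \max_{0\le a<p^k}|\Lambda_{k,a}m|_v^{1/k},
$$
using the maximum norm in any basis of that space. We say that $m$ is \emph{tame} if it is regular and $\rho_v(m)\le1$ for all $v$. We say that $m$ is \emph{sparse} if $\Lambda_{k,a}m\ne0$ for only $o(p^k)$ values of $a\in[0,p^k)$.

By the rules above, the elements of each of these four kinds form a $\Qb[x^{\pm1}]$-module which is stable under $\phi$ and under the $\Lambda_{k,a}$. Morphisms preserve each kind and do not increase $\rho_v$. Moreover,
\begin{equation}\label{eq:twist}
\rho_v(m\otimes e_c)=|c|_v^{-1}\rho_v(m).
\end{equation}

We use three results of \cite[Theorems~1.2 and~6.1]{ABS}. They are stated there for power series, and extend to a Mahler series $h\in\Qb((x))$ on multiplying by a power of $x$.
\begin{itemize}
\item $h$ satisfies $\Oc5$ if and only if it is automatic.
\item $h$ satisfies $\Oc3$ if and only if it is regular.
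\item If $h$ satisfies $\Oc2$, then $q_0h=\sum_{i\geq1}q_i\phi^i(h)$ for finitely many $q_i\in\Qb[x]$, where $q_0\ne0$ and the nonzero roots of $q_0$ are roots of unity.
\end{itemize}

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item[(i)] If $h\ne0$ is a regular Laurent series, then $\rho_v(h)=p^{s_{3,v}(h)}\ge1$. In particular, a Mahler Laurent series satisfying $\Oc4$ is tame.
\item[(ii)] If $m\ne0$ is tame, then $\rho_v(m)=1$ for all $v$.
\item[(iii)] Let $f$ be a Mahler Laurent series satisfying $\Oc4$. Every element of a subquotient of $M_f$ has a tame multiple by a nonzero polynomial. If $X,X'$ are nonzero subquotients of $M_f$ and $X\cong X'\otimes\one_c$, then $c$ is a root of unity.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $i_0$ large, $w\mapsto\max_{|i|\le i_0}|w_i|_v$ is a norm on the span of the kernel of $h$. For this norm and for large $k$, the number $\max_a|\Lambda_{k,a}h|_v$ is within a constant factor of $\|h\|_{v,(i_0+1)p^k-1}$.

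(ii) Choose a basis of the span of the kernel. The coordinates of $m$ and the matrices of the $\Lambda_{1,a}$ have entries in a ring of $S$-integers, and we may assume that $S$ contains the place below $v$. By \eqref{eq:cartier}, for each $k$ some $\Lambda_{k,a}m$ has a nonzero coordinate $t_k$. If $\rho_v(m)<1$, the weighted product of the $|t_k|_w$ over $w\in S$ tends to $0$. This contradicts the product formula.

(iii) The first claim holds because the tame elements $\phi^i(f)$ span $M_f$. Applying it to $X'$ and then to $X$, we find $m\ne0$ in $X'$ such that $m$ and $m\otimes e_c$ are both tame. By (ii) and \eqref{eq:twist}, $|c|_v=1$ for all $v$. Kronecker's theorem concludes.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We prove here Theorem~\ref{thm:loc}, apart from \eqref{eq:exact}, and parts (a) and (b) of Theorem~\ref{thm:5}. By Proposition~\ref{prop:red}, Theorem~\ref{thm:5}(b) follows from Theorem~\ref{thm:5}(a), and we may assume throughout that $f\in\Qb((x))$. In Theorem~\ref{thm:loc}(a) and (b), only the inequality $s_{r,v}(L_f)\le s_{r,v}(f)$ needs a proof, since $f$ is a solution. We keep the notation of Section~\ref{sec:transfer}. Constants may depend on $f$, $\sigma$ and $v$.

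\subsection{The transfer formula}

Applying a transfer map to \eqref{eq:cartier}, we get
\begin{equation}\label{eq:transfer}
\bg=\Bigl(\sum_{0\le a<p^k}x^a\phi^k\bigl(\sigma(\Lambda_{k,a}f)\bigr)\Bigr)\Theta_k .
\end{equation}
The coefficient of $x^{a+p^ki}$ in the first factor is the coefficient of $x^i$ in $\sigma(\Lambda_{k,a}f)$. Since $\Theta$ is triangular, an entry of $\Theta_k$ is a sum of $O(k^{n-1})$ products of $k$ factors, at most $n-1$ of which are off-diagonal entries. It is therefore a sum of $O(k^{n-1})$ monomials $\theta x^b$, with $b=O(p^k)$ and $|\theta|_v=O(\max_j|c_j|_v^k)$. Hence there is an integer $i_1\geq0$ such that
\begin{equation}\label{eq:bound}
\|g_j\|_{v,p^k}\le C\,k^{n-1}\max(1,|c_1|_v,\dots,|c_n|_v)^k\,\mu_k\qquad(k\geq1).
\end{equation}
Here $\mu_k$ is the maximum of $1$ and of the absolute values of the coefficients of $x^i$ in the entries of $\sigma(\Lambda_{k,a}f)$, for $|i|\le i_1$ and $0\le a<p^k$.

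\subsection{Proof of the inequality \eqref{eq:main}}

As $f$ is regular, its kernel spans a finite-dimensional space $W$. For $i_0$ large, the forms $w\mapsto w_i$ with $|i|\le i_0$ span the dual of $W$. Each coefficient of $\sigma(w)$ is a linear form in $w\in W$, and hence a fixed linear combination of these forms. Therefore
\begin{equation}\label{eq:mu}
\mu_k\le C\,\|f\|_{v,(i_0+1)p^k}
\end{equation}
for every transfer map. Now use \eqref{eq:bound} for the map (T1), with $p^{k-1}<N\le p^k$. Since the $g_j$ generate $\CC(L_f)$, we obtain \eqref{eq:main}.

\subsection{Proof of Theorem~\ref{thm:5}(a)}

Let $\sigma$ be the map (T2) attached to the given solution, with $\Theta$ constant. Applying $\sigma$ to \eqref{eq:cartier} gives
\begin{equation}\label{eq:const}
\Lambda_{k,a}(\sigma m)=\sigma(\Lambda_{k,a}m)\,\Theta^k .
\end{equation}
Let $M^\circ\subset M$ be the set of tame elements if $r=4$, and of automatic elements if $r=5$. It contains the kernel of $f$. Write $u(m)\in\Qb^n$ for the constant term of $\sigma(m)$, and put $V=u(M^\circ)$. This space is stable under $\Theta$, because $u(\phi m)=u(m)\Theta$.

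By \eqref{eq:const}, $u(m)\Theta^{-k}=u(\Lambda_{k,0}m)$. If $r=5$, this takes finitely many values for each $m\in M^\circ$, so $\Theta$ has finite order on $V$. If $r=4$, it shows that the eigenvalues of $\Theta^{-1}$ on $V$ have absolute value at most $1$ at every place, so they are roots of unity. Thus the $v$-adic norm of $\Theta^k$ on $V$ is $O(1)$ if $r=5$, and $O(k^{n-1})$ if $r=4$.

By \eqref{eq:const} again, the coefficient of $x^a$ in $\bg$ is $u(\Lambda_{k,a}f)\Theta^k$ for $0\le a<p^k$, and $u(\Lambda_{k,a}f)\in V$. Together with \eqref{eq:mu} and \eqref{eq:places}, this shows that the $g_j$ satisfy $\Oc r$.

\subsection{Proof of Theorem~\ref{thm:loc}(b)}

We use the map (T1). It suffices to prove that
\begin{equation}\label{eq:mu2}
\mu_k\le\exp(Ck\log^2k)\,\|f\|_{v,Ckp^k}\qquad(k\ge2).
\end{equation}
Indeed, $k\log^2k=o(k^2)$ and $\log(Ckp^k)\sim k\log p$, so \eqref{eq:bound} then gives $s_{2,v}(g_j)\le s_{2,v}(f)$.

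\smallskip
\noindent\textbf{Step 1: degrees.} Take an equation $q_0f=\sum_{i=1}^tq_i\phi^i(f)$ as in Section~\ref{sec:cartier}. Let $Q=(x(x^l-1))^e$ be a multiple of $q_0$. Note that $Q$ divides $\phi(Q)$. The column $\hh=(f,\dots,\phi^{t-1}(f))^T$ satisfies $\hh=B\phi(\hh)$, where $B'=\phi(Q)B$ has polynomial entries. Let $D_0$ bound the degrees of $Q$ and $B'$. If $P$ is a row of polynomials of degree at most $D_0k$, then
$$
Q^{-k}P\hh=P'\,\phi(Q^{-k-1}\hh),\qquad P'=(\phi(Q)/Q)^kPB',\qquad \deg P'\le pD_0(k+1).
$$
For $0\le b<p$, the operator $\Lambda_{1,b}$ sends this element to $Q^{-k-1}\Lambda_{1,b}(P')\hh$, and $\deg\Lambda_{1,b}(P')\le D_0(k+1)$. We argue by induction on $k$ and then express $\hh$ in the basis $\ff$. This gives a fixed polynomial $q\ne0$ such that
\begin{equation}\label{eq:deg}
qQ^k\Lambda_{k,a}f=P_{k,a}\,\ff,\qquad P_{k,a}\in\Qb[x]^d,\quad \deg P_{k,a}=O(k).
\end{equation}

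\smallskip
\noindent\textbf{Step 2: a zero estimate.} Let $P\ne0$ be a row of polynomials of degree at most $D$, where $D\ge2$, and let $w=P\ff\ne0$. We claim that the order $\delta$ of $w$ at $0$ is at most $C_1D$. This is the linear case of an estimate of Ku.~Nishioka \cite{Ni}, and it has a short proof. Up to a fixed denominator, the $d+1$ elements $w,\dots,\phi^d(w)$ have polynomial coordinates of degree $O(D)$ in the basis $\ff$. Cramer's rule gives a nontrivial relation $\sum b_i\phi^i(w)=0$ with polynomials $b_i$ of degree $O(D)$. Let $i$ be least with $b_i\ne0$. If $\delta>0$, then $\deg b_i+p^i\delta\ge p^{i+1}\delta$, so $\delta\le\deg b_i$.

\smallskip
\noindent\textbf{Step 3: conclusion.} By Step 2, the linear map sending $P$ to the coefficients of $P\ff$ of index at most $C_1D$ is injective. Its matrix has $d(D+1)$ columns. Its entries are coefficients of index at most $C_1D$ of the series $\phi^i(f)$. They are thus $S$-integers of a fixed number field, of size $\exp(O(\log^2D))$ at the places of $S$. All the minors are then at most $\exp(O(D\log^2D))$ at these places. By the product formula, a nonzero minor is at least $\exp(-O(D\log^2D))$ at $v$.

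We apply Cramer's rule to \eqref{eq:deg}, with $D=O(k)$. The coefficients of index $O(k)$ of the left-hand side are at most $e^{O(k)}\|f\|_{v,Ckp^k}$. Hence the coefficients of $P_{k,a}$ are at most $\exp(O(k\log^2k))\|f\|_{v,Ckp^k}$. Finally,
$$
\sigma(\Lambda_{k,a}f)=P_{k,a}\,(qQ^k)^{-1}F .
$$
The matrix $(qQ^k)^{-1}F$ has a pole of order $O(k)$ at $0$. Its coefficients of index at most $i_1$ are at most $e^{O(k)}$, by Cauchy's estimates on a fixed small circle. This proves \eqref{eq:mu2}.

\subsection{Proof of Theorem~\ref{thm:loc}(a)}

We need the following case of the lifting theorem of Philippon \cite{Ph} and of Adamczewski and Faverjon \cite{AF17}, in the form given at an arbitrary place in \cite[Section~4]{ABS}.

\smallskip
\emph{Let a column of series in $\Qb[[x]]$, linearly independent over $K$, satisfy a Mahler system with matrix in $\GL_d(K)$. Then the values of these series at any $\beta\in\Qb^\times$ with $|\beta|_v$ small enough are linearly independent over $\Qb$.}
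\smallskip

This applies to $\ff$, after multiplication by a power of $x$. Choose $\varepsilon\in(0,1)$ such that the conclusion holds for $0<|\beta|_v<\varepsilon$ and such that $\ff$ and $F$ converge there. Let $R$ be the minimum of $1$ and the $v$-adic radius of convergence of $f$. Put
$$
\Delta_k=\{0<|x|_v<\min(R,\varepsilon^{1/p^k})\}.
$$
Write $f=\mathbf r_k\,\phi^k(\ff)$ with $\mathbf r_k\in K^d$. Suppose that $\mathbf r_k$ has a pole $\alpha\in\Delta_k$, of order $e$. Then $\alpha$ is algebraic. Multiplying by $(x-\alpha)^e$ and evaluating at $\alpha$ gives a nontrivial linear relation over $\Qb$ between the entries of $\ff(\alpha^{p^k})$, which is impossible.

So $\mathbf r_k$ has no pole in $\Delta_k$. For the map (T1), the row $\bg=\mathbf r_k\phi^k(F)\Theta_k$ therefore converges on $\Delta_k$. Letting $k\to\infty$, we see that each $g_j$ has radius of convergence at least $R$. This means that $s_{1,v}(g_j)\le s_{1,v}(f)$.

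\section{The role of the exponents: proof of Theorem~\ref{thm:4}}\label{sec:lower}

\subsection{Proof of the equality \eqref{eq:exact}}

We use the map (T1), and assume that $L_f$ is irreducible or that $f$ satisfies $\Oc4$. Some of the quotients in \eqref{eq:gr} may vanish, so we put $J=\{j:G_j\ne G_{j-1}\}$. The main point is that no exponent is lost in this way.

\begin{lem}\label{lem:J}
For every $i$ there is $j\in J$ such that $c_i/c_j$ is a root of unity.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of the $\zeta c_j$ with $j\in J$ and $\zeta$ a root of unity. Let $E'$ be the largest submodule of $E$ all of whose composition factors are of the form $\one_c$ with $c\in\Gamma$. We must show that $E'=E$. Suppose not.

Let $\lambda\ne0$ be a $K$-linear form on $E$ vanishing on $E'$. With $\iota$ as in \eqref{eq:iota}, we have $(\mathrm{id}\otimes\lambda)\iota(\ff)=F\lambda(\epsilon)\ne0$, because $F$ is invertible. So the morphism $M\to G\otimes(E/E')$ is nonzero. Take a simple submodule $X$ of its image. Using a composition series of $G$, we obtain a nonzero morphism $X\to Y\otimes(E/E')$, where $Y$ is a composition factor of $G$. By \eqref{eq:gr}, $Y\cong X'\otimes\one_{1/c_j}$ with $j\in J$. Here $X$ and $X'$ are composition factors of $M$.

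The associated morphism $X\otimes Y^\vee\to E/E'$ is nonzero, and its image is semisimple by Chevalley's theorem. Let $\one_c$ be a simple summand of this image. Projecting onto it gives a nonzero morphism $X\to Y\otimes\one_c$ between simple modules. Hence
$$
X\cong X'\otimes\one_{c/c_j}.
$$
If $f$ satisfies $\Oc4$, Lemma~\ref{lem:rho}(iii) shows that $c/c_j$ is a root of unity. If $L_f$ is irreducible, then $X\cong X'\cong M$, and taking determinants gives $(c/c_j)^d=1$. In both cases $c\in\Gamma$. Since $\one_c\subset E/E'$, this contradicts the maximality of $E'$.
\end{proof}

Let $j\in J$, and let $\bar g_j$ be the class of $g_j$ in $G_j/G_{j-1}$. It is the image of $f\otimes e_{1/c_j}$ under \eqref{eq:gr}. It is nonzero, because $f$ generates $M$. We claim that
$$
\rho_v(\bar g_j)=|c_j|_v\,\rho_v(f).
$$
If $L_f$ is irreducible, then \eqref{eq:gr} is an isomorphism and the claim is \eqref{eq:twist}. If $f$ satisfies $\Oc4$, then $\bar g_j\otimes e_{c_j}$ is the image of $f$ under a morphism. It is thus tame and nonzero, and the claim follows from Lemma~\ref{lem:rho}(ii) and \eqref{eq:twist}.

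By \eqref{eq:main}, $g_j$ satisfies $\Oc3$, so it is regular. Lemma~\ref{lem:rho}(i) now gives
$$
p^{s_{3,v}(L_f)}\ge\rho_v(g_j)\ge\rho_v(\bar g_j)=|c_j|_v\,p^{s_{3,v}(f)} .
$$
By Lemma~\ref{lem:J}, we can choose $j\in J$ with $|c_j|_v=p^{\kappa_v}$. Hence $s_{3,v}(L_f)\ge s_{3,v}(f)+\kappa_v$. The reverse inequality follows from \eqref{eq:main}. This completes the proof of Theorem~\ref{thm:loc}.

\subsection{Proof of Theorem~\ref{thm:4}}

Suppose first that $f\in\puis$. If the exponents are roots of unity, then $\kappa_v=0$ for all $v$, and $L_f$ satisfies $\Oc4$ by \eqref{eq:main} and \eqref{eq:places}. Conversely, if $L_f$ satisfies $\Oc4$, then $s_{3,v}(L_f)=0$, so $\kappa_v=0$ for all $v$ by \eqref{eq:exact}. By Kronecker's theorem, the exponents are roots of unity.

Now let $f$ be arbitrary, and let $h$ run over its nonzero components. By Proposition~\ref{prop:red}(i) and the case just treated, $L_f$ satisfies $\Oc4$ if and only if all the exponents of all the composition factors $X$ of the $M_h$ are roots of unity.

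Each such $X$ has at least one exponent that is a root of unity. To see this, apply (F4) to $X$. The first column of $F$ gives a nonzero $K$-linear map $\sigma_1:X\to\Qb((x))$ with $\sigma_1(\phi m)=c\,\phi(\sigma_1m)$, where $c$ is an exponent of $X$. As $X$ is simple, this embeds $X\otimes\one_{1/c}$ in $\Qb((x))$. Take a tame $m\ne0$ in $X$. By Lemma~\ref{lem:rho} and \eqref{eq:twist}, we have $|c|_v=\rho_v(m\otimes e_{1/c})\ge1$ for all $v$. So $c$ is a root of unity.

It follows that $L_f$ satisfies $\Oc4$ if and only if, for each $X$, the quotient of any two exponents of $X$ is a root of unity. Tensoring with $\one_c$ does not change these quotients. By Proposition~\ref{prop:red}(ii), the condition can therefore be tested on the composition factors of $M_f$. This proves the theorem.

\section{Thick series: proof of Theorem~\ref{thm:5}(c)}\label{sec:thick}

The proof rests on a semisimplicity criterion. It uses an idempotent of minimal rank, a standard device in the representation theory of finite semigroups.

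\begin{prop}\label{prop:ss}
Let $G$ be a module spanned over $K$ by automatic elements. If no composition factor of $G$ contains a nonzero sparse element, then $G$ is semisimple.
\end{prop}

\begin{proof}
The assumption implies that no subquotient of $G$ contains a nonzero sparse element. Let $W$ be the $\Qb$-span of the kernels of finitely many automatic elements that span $G$. The operators $\Lambda_{1,0},\dots,\Lambda_{1,p-1}$ generate a finite semigroup $\mathcal S$ of endomorphisms of $W$. Let $\pi\in\mathcal S$ be an idempotent whose rank is minimal in $\mathcal S$; a suitable power of any element of minimal rank will do. Every element of $\pi\mathcal S\pi$ has the same rank as $\pi$, so $\pi\mathcal S\pi$ acts on $\pi W$ as a finite group. Write $\pi=\Lambda_{l,b}|_W$ with $l\geq1$ and $0\le b<p^l$.

We first make an observation.
\begin{enumerate}
\item[$(*)$] In a subquotient of $G$, a $\Qb$-subspace that is stable under the $\Lambda_{1,a}$ for $0\le a<p$, and is killed by $\Lambda_{l,b}$, is zero.
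\end{enumerate}
Indeed, $\Lambda_{k,a}$ kills this subspace as soon as the $l$ digits of $b$ occur as a block among the $k$ digits of $a$ in base $p$. This holds for all but $o(p^k)$ values of $a$, so the elements of the subspace are sparse.

Let $G'$ be a submodule of $G$. By Maschke's theorem, $\pi W=\pi(W\cap G')\oplus V$ with $V$ stable under $\pi\mathcal S\pi$. Note that $V\cap G'=0$. Let $W''$ be the $\Qb$-span of $\mathcal SV$, so that $\pi W''=V$, and put $G''=KW''$. By \eqref{eq:cartier}, $G''\subset K\phi(G'')$. Comparing dimensions, we see that $G''$ is a submodule. We show that $G=G'\oplus G''$.

Since $\pi W\subset G'+G''$, the image of $W$ in $G/(G'+G'')$ is killed by $\Lambda_{l,b}$. By $(*)$ this image is zero, so $G=G'+G''$.

Next, $\pi(W''\cap G')\subset V\cap G'=0$, so $W''\cap G'=0$ by $(*)$. Let $m\in G'\cap G''$. After multiplying by a nonzero polynomial, we may write $m=\sum_{j=0}^Dx^jw_j$ with $w_j\in W''$. For $D\le a<p^k$, we then have
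$$
\Lambda_{k,a}m=\sum_j\Lambda_{k,a-j}w_j\in W''\cap G'=0 .
$$
So $m$ is sparse, and hence $m=0$.
\end{proof}

We now prove Theorem~\ref{thm:5}(c). In view of part (a), it remains to show that a solution $y$ satisfying $\Oc5$ lies in $\puis[(e_c),\ell]$.

The simple module $M=M_f$ contains no nonzero sparse element. For if $m$ were one, the $\phi^i(m)$ would span $M$, and $qf$ would be sparse for some nonzero polynomial $q$. The coefficient of $x^a$ in $qf$ is the constant term of $\Lambda_{k,a}(qf)$. So the support of $qf$ would have density zero, contrary to thickness.

Let $\sigma$ be the map (T2) attached to $y$. The module $G$ is spanned by the automatic series $\phi^i(g_j)$. By \eqref{eq:gr}, its composition factors have the form $M\otimes\one_c$, so they contain no nonzero sparse element. By Proposition~\ref{prop:ss}, $G$ is semisimple.

Identify $E$ with $\bigoplus K\eta_j\subset\R$. Let $E'$ be the image of the morphism $M\otimes G^\vee\to E$ associated with $\iota$. Then $\iota(M)\subset G\otimes E'$, and $E'$ is semisimple by Chevalley's theorem. Thus $E'$ is spanned by elements $u\in\R$ such that $\phi(u)=cu$ for some $c\in\Qb^\times$, that is, by some of the $e_c$. Therefore $y=\sum g_j\eta_j\in\sum_c\puis e_c$, as required.

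\section{Final remarks about the condition $\Oc5$}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $p=3$, and consider the equation
\begin{equation}\label{eq:ex}
y=a\,\phi(y)+z\,\phi(b)\,\phi^2(y)
\end{equation}
in the two cases
$$
\text{(I)}\quad a=b=1,\qquad\qquad\text{(II)}\quad a=1+z^2,\quad b=1+z-z^2 .
$$
It has a unique solution $f=\sum f_nz^n$ with $f_0=1$. In case (I), $f_{3n}=f_{9n+1}=f_n$ and the other coefficients vanish. In case (II),
$$
f_{3n}=f_{3n+2}=f_{9n+1}=f_{9n+4}=-f_{9n+7}=f_n .
$$
In both cases $f_n\in\{0,\pm1\}$, so $f$ satisfies $\Oc5$.

\smallskip
\noindent\textbf{The solutions.} The series $\xi=\sum_{k\ge1}(-1)^kz^{-1/(2\cdot3^k)}$ is a standard monomial, and $\phi(\xi)=-\xi-z^{-1/2}$. Substitution shows that $y=(z^{1/2}h-f\xi)e_{-1}$ satisfies \eqref{eq:ex} if and only if
\begin{equation}\label{eq:h}
h=-za\,\phi(h)+z^5\phi(b)\phi^2(h)+z^{-1}\bigl((1-z)\phi(b)\phi^2(f)-a\,\phi(f)\bigr).
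\end{equation}
The last term is a power series, so \eqref{eq:h} has a unique solution $h\in\Z[[z]]$. Thus $f,y$ is a basis of solutions, and \eqref{eq:ex} is not regular singular. We have $(f,y)=(f,z^{1/2}h)U$ and $\phi(U)=\Theta U$, where
$$
U=\begin{pmatrix}1&-\xi e_{-1}\\0&e_{-1}\end{pmatrix},\qquad \Theta=\begin{pmatrix}1&-z^{-1/2}\\0&-1\end{pmatrix}.
$$
So the companion system has a fundamental matrix $FU$ with $F\in\GL_2(\puis)$. In both cases it is therefore equivalent over $\puis$ to the system with matrix $\Theta$, and its exponents are $1$ and $-1$.

\smallskip
\noindent\textbf{Irreducibility.} A right factor of order $1$ would have a nonzero solution in some $\puis e_c$, and this solution would be a multiple of $f$. Then $u=f/\phi(f)$ would lie in $\Qb(z)$ and satisfy $u=a+z\phi(b/u)$. Write $b/u=P/Q$, with $P,Q$ coprime polynomials and $P(0)=Q(0)=1$. Then
$$
\frac{bQ}{P}=\frac{a\phi(Q)+z\phi(P)}{\phi(Q)},
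$$
and the right-hand side is in lowest terms. Hence $3\deg Q\le\deg P$. The two terms of its numerator have distinct degrees modulo $3$, so $1+3\deg P\le 2+\deg Q$. These inequalities force $P=Q=1$. Then $b=a+z$, which is false in both cases. So \eqref{eq:ex} is irreducible, and it is the minimal equation of $f$.

\smallskip
\noindent\textbf{Case (I).} Here $\phi(f)-\phi^2(f)=z^3\phi^3(f)$, and \eqref{eq:h} becomes
$$
h=-z\phi(h)+z^5\phi^2(h)-z^2\phi^3(f)-\phi^2(f).
$$
The four terms are supported on the disjoint classes $1\bmod3$, $5\bmod9$, $2\bmod27$ and $0\bmod9$. By induction, $h_n\in\{0,\pm1\}$. So the equation satisfies $\Oc5$.

\smallskip
\noindent\textbf{Case (II).} The coefficient of $z^{3n+1}$ in \eqref{eq:h} gives $h_{3n+1}=-h_n-f_n$. Put $n_0=2$ and $n_{k+1}=3n_k+1$. Since $f_2=1$, $f_7=-1$ and $n_{k+2}=9n_k+4$, we have $f_{n_k}=(-1)^k$. Hence $h_{n_k}=(-1)^k(h_2+k)$. So the equation does not satisfy $\Oc5$.
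\end{proof}

\begin{rem}
(i) Case (II) shows that the factor $(\log N)^{d-1}$ in \eqref{eq:main} is optimal for $d=2$. It also shows that the criterion of Theorem~\ref{thm:4} does not extend to $\Oc5$.

(ii) Case (I) shows that thickness is needed in Theorem~\ref{thm:5}(c). Irreducibility is needed too. Let $f$ be as in case (I), and let $t=\prod_{k\ge0}(1+z^{3^k}-z^{2\cdot3^k})$. The series $t$ is irrational, since it has infinitely many zeros in the unit disc. Its coefficients are $\pm1$ and satisfy $t_{m+3^kn}=t_mt_n$ for $0\le m<3^k$, so it is thick. The support of $f$ has density zero, as it contains no integer with a ternary digit $2$. So $f+t$ is thick as well. Since $M_f$ and $M_t$ are simple and non-isomorphic, $M_{f+t}=M_f\oplus M_t$. Hence $L_{f+t}$ satisfies $\Oc5$ and is not regular singular.
\end{rem}

\end{document}
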